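\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stability of Hermite-Einstein almost-K\"ahler metrics]{A short proof of the stability of Hermite-Einstein almost-K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi proved that on a compact symplectic $4$-manifold a Hermite-Einstein almost-K\"ahler metric of non-positive Hermitian scalar curvature deforms to metrics of constant Hermitian scalar curvature, along any path of compatible almost-complex structures with $h^-_J=b^+-1$. We give a short proof by applying the implicit function theorem on one fixed space of closed $2$-forms. It needs no almost-K\"ahler potential, no family of Green operators and no elliptic bootstrapping.
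\end{abstract}

\maketitle

\section{Introduction}

An almost-K\"ahler metric on a $4$-manifold $M$ is a pair $(\omega,J)$, consisting of a symplectic form and an almost-complex structure, for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. One then calls $\omega$ and $J$ compatible. The canonical Hermitian connection $\nabla$ of the pair gives a closed $2$-form $\rho^\nabla$, the Hermitian Ricci form, whose trace $s^\nabla$ is the Hermitian scalar curvature. The metric is Hermite-Einstein (HEAK) when $\rho^\nabla$ is a constant multiple of $\omega$, necessarily $\frac14s^\nabla\omega$.

By work of Fujiki \cite{fuj} and Donaldson \cite{don1}, $s^\nabla$ is a moment map for the action of Hamiltonian diffeomorphisms on $\omega$-compatible almost-complex structures. This singles out the metrics with constant $s^\nabla$, and raises the question of whether they persist when $J$ is deformed. For K\"ahler metrics, results of this kind go back to Fujiki--Schumacher \cite{fuj-sch} and LeBrun--Simanca \cite{leb-sim}. In dimension $4$, Lejmi treated non-integrable deformations of an extremal K\"ahler metric in \cite{lej1}. In \cite{lej2} he allowed the initial structure to be non-integrable too, and obtained the theorem below. Here $h^-_J$ is the dimension of the space of harmonic $J$-anti-invariant $2$-forms \cite{dra-li-zha1}.

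\begin{theorem}[{\cite[Theorem 1.1]{lej2}}]\label{main}
Let $J_t$ be a smooth family of $\omega$-compatible almost-complex structures on a compact symplectic $4$-manifold $(M,\omega)$. Assume that $(\omega,J_0)$ is HEAK with Hermitian scalar curvature $s_0\leqslant0$, and that $h^-_{J_t}=b^+-1$ for all small $t$. Then for small $t$ there is a smooth family $\tilde J_t$ of $\omega$-compatible almost-complex structures such that $\tilde J_0=J_0$, each $\tilde J_t$ is diffeomorphic to $J_t$, and each $(\omega,\tilde J_t)$ has constant Hermitian scalar curvature.
\end{theorem}

The only earlier proof known to us is that of \cite{lej2}. It looks for symplectic forms $\omega+d\mathbb{G}_tJ_tdf$, where $\mathbb{G}_t$ is the Green operator of $(\omega,J_t)$. It uses symplectic commutator identities to show that these forms are $J_t$-invariant and to compute the linearization, and Kodaira--Spencer theory to differentiate $\mathbb{G}_t$ in $t$. Regularity comes from the bootstrapping argument of \cite{lej1}, which alternates between a scalar equation and a nonlinear elliptic system.

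We keep Lejmi's outline, namely the implicit function theorem followed by Moser's argument, and the linearization leads to the same operator $2\Delta-s_0$. However, our unknown is the symplectic form itself. It ranges over a space $Z$ of closed forms which does not depend on $t$, and its $J_t$-invariance is one of the equations. This has three consequences. The equations are explicit and contain no Green operator. The hypothesis on $h^-_{J_t}$ drops out of the analysis, and serves only to identify the cohomology class of the solution afterwards. Finally, $Z$ is invariant under isotopies, so the uniqueness part of the implicit function theorem shows that the solution is smooth, jointly in $t$ and on $M$.

Two ideas are borrowed. The space $Z$ and Lemma \ref{iso} come from Donaldson's deformation theory of pointwise constraints on closed $2$-forms \cite[Proposition 1]{don2}. That theory is applied to $h^\pm_J$ in \cite[Section 5]{dra-li-zha2}, and appears in \cite[Remark 1.2]{lej1} as a step preceding the use of potentials. For a related treatment of the volume equation at a fixed $J$ with $h^-_J=b^+-1$, see \cite{tan-wan-wan-zha}. The regularity argument is a form of the parameter trick of Angenent \cite{ang} and Escher--Pr\"uss--Simonett \cite{esc-pru-sim}; see \cite{sha} for a version on manifolds and \cite{ebi-mar} for an earlier use of diffeomorphism invariance to prove regularity.

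\section{Preliminaries}

Let $(\omega,J)$ be an almost-K\"ahler metric on a compact $4$-manifold $M$, oriented by $\omega^2$. We write $\ast$, $\delta=-\ast d\,\ast$ and $\Delta=d\delta+\delta d$ for the Hodge star, the codifferential and the Laplacian of $g$. The anti-invariant part of a $2$-form $\psi$ is $\psi^{J,-}=\frac12\big(\psi-\psi(J\cdot,J\cdot)\big)$. The bundles of self-dual and of $J$-invariant $2$-forms are
\begin{equation}\label{split}
\Lambda^+=\mathbb{R}\omega\oplus\Lambda^{J,-},\qquad \Lambda^{J,+}=\mathbb{R}\omega\oplus\Lambda^-,
\end{equation}
and $\mathbb{R}\omega$, $\Lambda^{J,-}$, $\Lambda^-$ are mutually orthogonal for the wedge product.

Let $H^+_g\subset H^2(M,\mathbb{R})$ be the space of classes of harmonic self-dual forms. It has dimension $b^+$. The cup product is positive definite on $H^+_g$ and negative definite on its orthogonal complement. By \eqref{split}, the classes of harmonic $J$-anti-invariant forms make up a subspace $H^-_J\subset H^+_g$, orthogonal to the class of every closed $J$-invariant form. Hence
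\begin{equation}\label{hyp}
h^-_J=b^+-1\quad\Longleftrightarrow\quad H^+_g=\mathbb{R}[\omega]\oplus H^-_J.
\end{equation}
This condition forces $M$ to be connected, since the restrictions of $\omega$ to the components give independent classes in $H^+_g$ orthogonal to $H^-_J$. We assume from now on that $M$ is connected.

On $1$-forms put $J\xi=-\xi\circ J$. A check in a unitary frame gives $J\xi\wedge\omega=\ast\xi$. Taking $\xi=du$ and applying $d$, we get
\begin{equation}\label{lap}
dJdu\wedge\omega=-\tfrac12(\Delta u)\,\omega^2.
\end{equation}

The connection $\nabla$ is the unique one which preserves $\omega$ and $J$ and whose torsion has no $(1,1)$-part. The form $\rho^\nabla=\rho(\omega,J)$ is $\sqrt{-1}$ times the curvature of $\nabla$ on $\Lambda^2T^{1,0}M$, and $s^\nabla=s(\omega,J)$ is defined by $s^\nabla\omega^2=4\rho^\nabla\wedge\omega$. If $\Omega$ is another symplectic form compatible with $J$, then
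\begin{equation}\label{ricci}
\rho(\Omega,J)=\rho(\omega,J)-\tfrac12\,dJdF,\qquad F=\log(\Omega^2/\omega^2).
\end{equation}
We recall the reason for this standard formula (see \cite{tos-wei-yau}). The torsion condition gives $\nabla_{\bar X}Y=[\bar X,Y]^{1,0}$ for $X,Y$ of type $(1,0)$, so the two connections on $\Lambda^2T^{1,0}M$ have the same $(0,1)$-part. They preserve Hermitian metrics whose ratio is $e^F$, and therefore differ by $\partial F=\frac12(dF+\sqrt{-1}\,JdF)$.

Fix $\gamma\in(0,1)$. The only elliptic theory we need is the Hodge theorem for one smooth metric: every form of H\"older class $C^{k,\gamma}$ can be written as $h+\Delta\beta$, with $h$ smooth and harmonic and $\beta$ of class $C^{k+2,\gamma}$. In particular, $\Delta:C^{2,\gamma}(M)\to C^{0,\gamma}(M)$ is Fredholm of index zero.

\section{A fixed space of closed $2$-forms}

From now on $g=\omega(\cdot,J_0\cdot)$. The operators $\ast,\delta,\Delta$ and the self-dual part $\alpha^+$ of a $2$-form $\alpha$ always refer to this metric. Consider the Banach space
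\[
Z=\big\{\alpha\in C^{2,\gamma}(\Lambda^2M)\ :\ d\alpha=0,\ [\alpha]\in H^+_g\big\}.
\]
It contains $\omega$. It is preserved by every diffeomorphism isotopic to the identity, since these act trivially on cohomology.

\begin{lemma}\label{iso}
The map $\alpha\mapsto\alpha^+$ is an isomorphism from $Z$ onto $C^{2,\gamma}(\Lambda^+)$.
\end{lemma}

\begin{proof}
If $\alpha\in Z$ and $\alpha^+=0$, then $0\leqslant[\alpha]^2=-\|\alpha\|^2_{L^2}$, so $\alpha=0$. Given $\psi\in C^{2,\gamma}(\Lambda^+)$, write $\psi=h+\Delta\beta$ by the Hodge theorem. As $\ast$ commutes with $\Delta$, we may take $h$ and $\beta$ self-dual. Then $\delta d\beta=\ast d\delta\beta$, so $\Delta\beta=2(d\delta\beta)^+$. Thus $\psi$ is the self-dual part of $h+2d\delta\beta\in Z$.
\end{proof}

\begin{lemma}\label{class}
Let $J$ be $\omega$-compatible with $h^-_J=b^+-1$. If $\Omega\in Z$ is $J$-invariant, then $[\Omega]=c[\omega]$, where $c=\int_M\Omega\wedge\omega\big/\int_M\omega^2$.
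\end{lemma}

\begin{proof}
The class $a=[\Omega-c\omega]$ is orthogonal to $[\omega]$ by the choice of $c$, and to $H^-_J$ because $\Omega-c\omega$ is $J$-invariant. By \eqref{hyp} it is orthogonal to $H^+_{g'}$, where $g'=\omega(\cdot,J\cdot)$. Hence $a^2\leqslant0$. Since $a\in H^+_g$, this forces $a=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first solve the curvature equation with no assumption on $h^-_{J_t}$.

\begin{proposition}\label{solve}
Let $J_t$ be a smooth family of $\omega$-compatible almost-complex structures such that $(\omega,J_0)$ is HEAK with Hermitian scalar curvature $s_0\leqslant0$. For small $t$ there are forms $\Omega_t\in Z$, smooth jointly in $t$ and on $M$, such that $\Omega_0=\omega$ and $(\Omega_t,J_t)$ is an almost-K\"ahler metric of constant Hermitian scalar curvature.
\end{proposition}

\begin{proof}
\emph{The equations.} We add a parameter $v$, whose only role is to give smoothness. Choose smooth vector fields $X_1,\dots,X_N$ which span every tangent space of $M$. For $v\in\mathbb{R}^N$, let $\phi_v$ be the time-one flow of $\sum v_iX_i$. For $p=(t,v)$ put
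\[
(\omega_p,J_p)=\phi_v^*(\omega,J_t).
\]
For $\Omega$ in the open subset of $Z$ where $\Omega^2>0$, define the function
\[
S_p(\Omega)=\frac{\big(4\rho(\omega_p,J_p)-2\,dJ_pd\log(\Omega^2/\omega_p^2)\big)\wedge\Omega}{\Omega^2}.
\]
By \eqref{ricci}, $S_p(\Omega)=s(\Omega,J_p)$ whenever $\Omega$ is smooth and compatible with $J_p$. We shall solve
\begin{equation}\label{system}
\Omega^{J_p,-}=0,\qquad S_p(\Omega)-s_0+\int_M(\Omega^2-\omega^2)=0.
\end{equation}
The integral is a constant on $M$; it is there to fix the scale of $\Omega$ when $s_0=0$.

The projection $\Lambda^{J_p,-}\to\Lambda^{J_0,-}$ is the identity at $p=0$, hence injective for small $p$. For such $p$, the system \eqref{system} is equivalent to the vanishing of
\[
\Psi(p,\Omega)=\Big(\big(\Omega^{J_p,-}\big)^{J_0,-},\ S_p(\Omega)-s_0+\int_M(\Omega^2-\omega^2)\Big),
\]
which takes values in the fixed space $C^{2,\gamma}(\Lambda^{J_0,-})\times C^{0,\gamma}(M)$. The map $\Psi$ is $C^\infty$. Indeed, it is built from smooth families of smooth tensors, bounded multilinear operations, and the logarithm and reciprocal of positive functions in the Banach algebra $C^{2,\gamma}(M)$. Also $\Psi(0,\omega)=0$.

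\smallskip
\emph{The linearization.} Since $4\rho(\omega,J_0)=s_0\omega$, we have
\[
S_0(\Omega)-s_0=\frac{\big(s_0(\omega-\Omega)-2\,dJ_0d\log(\Omega^2/\omega^2)\big)\wedge\Omega}{\Omega^2}.
\]
The first factor of the numerator vanishes at $\Omega=\omega$, so it is the only one to be differentiated. For $\alpha\in Z$ write $\alpha^+=\sigma+u\omega$ with $\sigma=\alpha^{J_0,-}$. Then $\alpha\wedge\omega=u\omega^2$, so the derivative of $\log(\Omega^2/\omega^2)$ in the direction $\alpha$ is $2u$. By \eqref{lap},
\[
\frac{\partial\Psi}{\partial\Omega}\Big|_{(0,\omega)}(\alpha)=(\sigma,Lu),\qquad Lu=2\Delta u-s_0u+2\int_Mu\,\omega^2.
\]
The operator $L:C^{2,\gamma}(M)\to C^{0,\gamma}(M)$ is a compact perturbation of $2\Delta$, so it has index zero. It is injective, because $s_0\leqslant0$ and
\[
\int_Mu\,Lu\;\omega^2=\int_M\big(2|du|^2-s_0u^2\big)\,\omega^2+2\Big(\int_Mu\,\omega^2\Big)^2.
\]
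Thus $L$ is an isomorphism. So is $\alpha\mapsto(\sigma,u)$, by Lemma \ref{iso}. The implicit function theorem now gives $\epsilon>0$ and a neighbourhood $U$ of $\omega$ in $Z$ with the following property: for $|t|,|v|<\epsilon$, the system \eqref{system} has exactly one solution $\Omega_{t,v}$ in $U$, and the map $(t,v)\mapsto\Omega_{t,v}\in Z$ is $C^\infty$. Set $\Omega_t=\Omega_{t,0}$, so that $\Omega_0=\omega$.

\smallskip
\emph{Smoothness.} Pulling back \eqref{system} by $\phi_v$ shows that $\phi_v^*\Omega_t\in Z$ is a solution for the parameter $(t,v)$. In the $C^{2,\gamma}$ norm,
\[
\|\phi_v^*\Omega_t-\omega\|\leqslant C\|\Omega_t-\omega\|+\|\phi_v^*\omega-\omega\|,
\]
with $C$ independent of small $v$. The right side tends to $0$ with $(t,v)$, as $\omega$ is smooth. After decreasing $\epsilon$ we therefore have $\phi_v^*\Omega_t\in U$, and uniqueness gives
\[
\phi_v^*\Omega_t=\Omega_{t,v}\qquad\text{for }|t|,|v|<\epsilon.
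\]
Fix $x\in M$ and let $A_v=(d_x\phi_v)^{-1}$. At $x$, this identity reads
\[
\Omega_t\big(\phi_v(x)\big)=\Omega_{t,v}(x)(A_v\,\cdot\,,A_v\,\cdot\,).
\]
The right side is smooth in $(t,v)$, because evaluation at $x$ is a bounded linear map on $Z$. The map $v\mapsto\phi_v(x)$ is a submersion at $0$, since the $X_i(x)$ span $T_xM$. So it has a smooth right inverse $y\mapsto v(y)$ near $x$, with $v(x)=0$. Substituting $v=v(y)$, we see that $\Omega_t(y)$ is smooth in $(t,y)$ for $|t|<\epsilon$ and $y$ near $x$. As $x$ is arbitrary, it is smooth on $(-\epsilon,\epsilon)\times M$.

Finally, $\Omega_t$ is closed and $J_t$-invariant, and for small $t$ the tensor $\Omega_t(\cdot,J_t\cdot)$ is close to $g$, hence positive definite. So $(\Omega_t,J_t)$ is almost-K\"ahler, and $s(\Omega_t,J_t)$ is constant by \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega_t$ from Proposition \ref{solve}. By Lemma \ref{class}, $[\Omega_t]=c_t[\omega]$, where $c_t$ is smooth and $c_0=1$. For small $t$, the forms $\eta_t=\Omega_t/c_t$ are thus a smooth family of cohomologous symplectic forms with $\eta_0=\omega$. Each $\eta_t$ is compatible with $J_t$, and $s(\eta_t,J_t)=c_t\,s(\Omega_t,J_t)$ is constant. By Moser's theorem \cite{mos}, a smooth family of cohomologous symplectic forms on a compact manifold admits a smooth isotopy $f_t$ with $f_0=\mathrm{id}$ and $f_t^*\eta_t=\eta_0$. Put $\tilde J_t=f_t^*J_t$. Then $\tilde J_0=J_0$, and $(\omega,\tilde J_t)=f_t^*(\eta_t,J_t)$ is almost-K\"ahler with constant Hermitian scalar curvature.
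\end{proof}

\begin{remark}
The sign of $s_0$ was used only to invert $L$. If $s_0>0$ and $s_0/2$ is not an eigenvalue of $\Delta$ on functions, omit the integral from \eqref{system}. Then $L=2\Delta-s_0$ is invertible, and Proposition \ref{solve} and Theorem \ref{main} hold with the same proof.
\end{remark}

\end{document}
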